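\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Up}{\Upsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\gd}{{\dot g}}
\newcommand{\hd}{{\dot h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
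\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The Obstruction Tensor on Manifolds with Boundary]
{The Obstruction Tensor and $Q$-Curvature on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

In four dimensions, the variational description of the Bach tensor extends to
manifolds with boundary. Chang and Qing \cite{CQ} found a third order boundary
curvature $T$ whose integral, added to that of Branson's $Q$-curvature \cite{B},
is conformally invariant. Up to a topological term and a conformally invariant
boundary integral, the sum is a multiple of $\int|W|^2$. Gursky and Zhang
\cite{GuZ} showed that for a suitable choice of this boundary integral, the
critical metrics are the Bach-flat metrics satisfying two invariant boundary
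conditions. In higher even dimensions the Bach tensor is replaced by the
obstruction tensor $\cO$ of Fefferman and Graham \cite{FG1}. Graham and Hirachi
\cite{GH} proved that for a family of metrics $g^t$ on a \emph{closed} manifold,
\begin{equation}\label{closed}
\frac{d}{dt}\Big|_{t=0}\int_M Q=(-1)^{n/2}\,\frac{n-2}{2}\int_M\la\cO,\gd\ra .
\end{equation}
In this paper we remove the hypothesis that $M$ be closed. In every even
dimension we construct the boundary curvature, compute all boundary terms in the
variation, and determine the critical points. We also find the least number of
derivatives that must be fixed on the boundary for \eqref{closed} to hold with no
boundary term. No geometric condition is imposed on the boundary.

Throughout, $(M,g)$ is a compact Riemannian manifold of dimension $n=2m\geq4$ with
boundary $\Si$. Near $\Si$ we write $g=dr^2+h_r$, where $r$ is the distance to
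$\Si$, and we put $h=h_0$. A dot denotes $\pa_t|_{t=0}$; thus $\hd_r$ is the
variation of $h_r$. Derivatives in $r$ are evaluated on $\Si$, $\tf$ denotes the
trace-free part, and ``$+\cdots$'' stands for terms involving only
$r$-derivatives of lower order. Volume elements are omitted, and $Q$ and $\cO$ are
normalized as in \cite{GH}.

Our extension of \eqref{closed} is:

\begin{theorem}\label{variation}
There are a natural scalar $T$ on $\Si$, natural trace-free symmetric $2$-tensors
$\cN_s=\tf\pa_r^sh_r+\cdots$ for $1\leq s\leq n-1$, and natural linear operators
$\cB_s\gd=\tf\pa_r^s\hd_r+\cdots$ for $s=0,2,\dots,n-2$, with the following
properties.
\begin{enumerate}
\item Under $\hat g=e^{2\Up}g$, the tensors $\cN_s$ and $\cB_s\gd$ are multiplied
by $e^{(2-s)\Up}$, even if $\Up$ depends on $t$. Moreover
$$e^{(n-1)\Up}\hat T=T+(-1)^m\delta_{n-1}\Up,$$
where $\delta_{n-1}=\pa_r^{n-1}+\cdots$ is a conformally covariant linear
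operator.
\item The functional $\cQ(g)=\int_MQ+\int_\Si T$ is conformally invariant.
\item For every family of metrics $g^t$,
\begin{equation}\label{main}
(-1)^m\dot\cQ=\frac{n-2}{2}\int_M\la\cO,\gd\ra
-\frac14\sum_{j=0}^{m-1}\int_\Si\la\cN_{n-1-2j},\cB_{2j}\gd\ra .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent
Each term of \eqref{main} is conformally invariant by itself. The formula can be
used to identify the critical points of $\cQ$, and it links \eqref{closed} with
the renormalized volume $V$ of a Poincar\'e-Einstein metric.

\begin{theorem}\label{critical}
\leavevmode
\begin{enumerate}
\item A metric $g$ is critical for $\cQ$ if and only if $\cO=0$ and
$\cN_1=\cN_3=\dots=\cN_{n-1}=0$. This holds if and only if $\cO=0$ and some
metric conformal to $g$ extends by reflection to a smooth metric on the double of
$M$.
\item It is critical among metrics inducing the same conformal class on $\Si$ if
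and only if $\cO=0$ and $\cN_1=\cN_3=\dots=\cN_{n-3}=0$.
\item Suppose $g=r^2g_E$ near $\Si$, where $g_E$ is a metric on the interior of
$M$, conformal to $g$, with $\Ric g_E=-(n-1)g_E$. Let $h^{(n-1)}$ be the
coefficient of $r^{n-1}$ in $h_r$. Then
$$\cQ(g)=(-1)^m(n-1)!\,V(g_E),$$
and for every variation of $g$, Einstein or not,
$$\dot\cQ=-\frac{(-1)^m(n-1)!}{4}\int_\Si\la h^{(n-1)},\hd\ra .$$
\end{enumerate}
\end{theorem}

\noindent
For variations through Einstein metrics, (3) is the formula
$\dot V=-\frac14\int_\Si\la h^{(n-1)},\hd\ra$ of Anderson \cite{An} and Albin
\cite{Alb}. So that formula and \eqref{closed} are both special cases of
\eqref{main}.

The boundary terms in \eqref{main} contain up to $n-2$ normal derivatives of
$\gd$. For an equation of order $n$, a Dirichlet principle should fix only the
derivatives of order less than $n/2$, as the Gibbons-Hawking-York term does for
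the Einstein equation. This can be achieved without losing conformal invariance.
The conformally invariant variations of the boundary data are
\begin{equation}\label{Ds}
\cD_0\gd=\tf\hd,\qquad
\cD_s\gd=\tf\dot\cN_s+\frac{s-2}{2(n-1)}(\tr\hd)\,\cN_s\quad(s\geq1).
\end{equation}

\begin{theorem}\label{dirichlet}
There are a pointwise conformal invariant $I$ of weight $1-n$ on $\Si$, and
conformally invariant natural tensors $\cM_s=\tf\pa_r^sh_r+\cdots$ of weight
$2-s$ for $m\leq s\leq n-1$, such that $\cQ_D=\cQ+\int_\Si I$ satisfies
\begin{equation}\label{dir}
(-1)^m\dot\cQ_D=\frac{n-2}{2}\int_M\la\cO,\gd\ra
-\frac14\sum_{s=0}^{m-1}(-1)^s\int_\Si\la\cM_{n-1-s},\cD_s\gd\ra .
\end{equation}
In particular $\cQ_D$ obeys \eqref{closed} for all variations that fix the
$(m-1)$-jet of $g$ along $\Si$. This is optimal: there is no natural scalar $T'$,
with any conformal behavior, such that $\int_MQ+\int_\Si T'$ obeys \eqref{closed}
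for all variations that fix the $(m-2)$-jet.
\end{theorem}

On closed manifolds, \eqref{closed} has been followed by Matsumoto's formula for
the second variation at Einstein metrics \cite{Ma}. With boundary, the
four-dimensional theory is developed in \cite{CQ}, \cite{C} and \cite{GuZ}. Case
and Luo \cite{CL} treat the sixth order operator and its boundary curvatures
under restrictions on $\Si$ that include umbilicity. Gover and Peterson \cite{GP}
construct curvatures of order $n-1$ with a linear transformation law in all even
dimensions; as far as we know, these have not been shown to combine with $Q$ into
an invariant integral. Some invariant completion of $\int_MQ$ can be deduced from
Alexakis' decomposition theorem \cite{Al}, but this does not determine how the
boundary curvature transforms or which boundary conditions result.

Invariant tensors with the leading terms of the $\cN_s$ are the conformal
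fundamental forms of Blitz, Gover and Waldron \cite{BGW}. The one of highest order
was obtained by Blitz and Gover \cite{BlG} by varying the integral of a pointwise
conformal invariant, and \cite{BlG} is the work closest to Theorem~\ref{variation}
in general dimension. What is new here is not the existence of such tensors, but
the exact formulae \eqref{main} and \eqref{dir} and their consequences. Relations
between $V$ and conformally invariant integrals are given in \cite{CQY} and
\cite{CKLTY}, and in dimension eight in \cite{AABOR}.

As in \cite{GH}, we realize the functional as the coefficient of a logarithm in a
volume expansion for a Poincar\'e metric. The volume is now that of the region cut
off by a minimal hypersurface $Y$ asymptotic to $\Si$. This region has been used
in low dimensions by Astaneh and Solodukhin \cite{AS}, modifying a proposal of
Takayanagi \cite{Ta}, and by Gursky, McKeown and Tyrrell \cite{GMT}. Its variation
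is given by an asymptotic form of the Schl\"afli formula of Rivin and Schlenker
\cite{RS}. The new step is to split the contribution of $Y$ into conformally
invariant pieces. We do this by diagonalizing the Laplacian of $Y$ on formal
transverse-traceless tensors, in the spirit of the curved Casimir operators of
\cite{CS}. It works because $\Si$ has odd dimension.

The boundary invariants are constructed in \S\ref{invariants}, and the three
theorems are proved in \S\S\ref{pf1}--\ref{pf3}. In \S\ref{pf1} we also extend the
functional and its variation to manifolds with corners, although there we do not
split the boundary terms.

\section{The Boundary Invariants}\label{invariants}

Set $d=n-1$, and let $y^\al$ be local coordinates on $\Si$. A tensor on $\Si$ is
\emph{natural} if in all such coordinates its components are given by universal
polynomials in $h^{-1}$ and the derivatives of $h_r$ in $y$ and $r$ at $r=0$. It
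has \emph{order} $s$ if each monomial contains $s$ derivatives in all. We use the
same terms for linear operators applied to a function or to $\hd_r$, counting the
derivatives on the argument too. Constant rescalings show that a conformally
invariant natural $2$-tensor of weight $2-s$ has order $s$. We shall need three
elementary facts.

\begin{itemize}
\item[(N1)] In a natural scalar or $2$-tensor, each monomial contains an even
number of $y$-derivatives, as one sees from the substitution $y\to-y$. So if the
order is odd, each monomial has a factor with an odd number of $r$-derivatives.

\item[(N2)] A natural trace-free symmetric $2$-tensor of order $s\geq1$ equals
$c\,\tf\pa_r^sh_r+\cdots$ for a constant $c$, by Schur's lemma. One finds $c$ by
linearizing at $t=0$ along
\begin{equation}\label{model}
g^t=dr^2+|dy|^2+tf(r)\,\kappa_{\al\be}\,dy^\al dy^\be,\qquad
\text{$\kappa$ constant and trace-free.}
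\end{equation}
The same applies to operators.

\item[(N3)] If $g'=g+r^sk+O(r^{s+1})$, then
$h'_r=h_r+r^sk|_{T\Si}+O(r^{s+1})$. This is clear for $s=0$. For $s\geq1$ the
Christoffel symbols differ by $O(r^{s-1})$, so the normal exponential maps differ
by $O(r^{s+1})$.
\end{itemize}

Along \eqref{model} the variation of Ricci curvature is $-\frac12f''\kappa$, so
the formula for the principal part of $\cO$ in \cite[Theorem 2.1]{GH} gives
\begin{equation}\label{Olin}
\dot\cO=-\frac{1}{2(n-2)}f^{(n)}\kappa .
\end{equation}
We also recall from that theorem that $\cO$ is trace-free, is conformally
invariant of weight $2-n$, and vanishes for conformally Einstein metrics.

Extend $g$ to a slightly larger manifold $\tilde M$, on which $r$ is the signed
distance. Our constructions use only Taylor expansions at points of $M$, so the
extension will not matter. On $\tilde M\times(0,\ep_0)$ consider
$g_+=x^{-2}(dx^2+g_x)$. A covariant $p$-tensor $v$ is said to be $O_+(x^s)$ if
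$x^{p-s}v$ is smooth up to $x=0$. This property is preserved by contractions and
covariant derivatives of $g_+$. The words even and odd refer to the behavior of
Taylor series under $\iota:x\mapsto-x$. Put
$$
c_n=\frac{2^{n-2}(m-1)!^2}{n-2},\qquad k_n=(-1)^mn(n-2)c_n,\qquad
a_j=\frac{(m-1-j)!}{4^j\,j!\,(m-1)!}
$$
for $0\leq j\leq m-1$, and note that
\begin{equation}\label{const}
a_ja_{m-1-j}=a_{m-1}=(-1)^m\,n/k_n .
\end{equation}

By \cite[Theorem 2.1]{GH} and its proof, there is an even polynomial $g_x$ of
degree at most $n$ in $x$, with $g_0=g$ and natural coefficients, such that
\begin{equation}\label{E}
E:=\Ric g_++ng_+=c_n^{-1}x^{n-2}\cO+O_+(x^{n+1}).
\end{equation}
Condition \eqref{E} determines $g_x$ modulo $O(x^{n+1})$, except for the
trace-free part of the coefficient of $x^n$, which we take to be zero.

Let $\Delta_+=\nabla^i\nabla_i$ be the Laplacian of $g_+$. For a function $f$ on
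$\tilde M$, the conditions
$$
\tilde f|_{x=0}=f,\quad \Delta_+\tilde f=O(x^n);\qquad
(U-\log x)|_{x=0}=0,\quad \Delta_+U+n=O(x^n)
$$
determine smooth functions $\tilde f$ and $U-\log x$ modulo $O(x^n)$. We take
them to be even polynomials of degree at most $n-2$. By \cite[\S4]{GZ} and
\cite[Theorem 3.1]{FG2},
\begin{equation}\label{PQ}
\Delta_+\tilde f=\frac{n}{k_n}x^nP_nf+O(x^{n+1}),\qquad
\Delta_+U+n=\frac{n}{k_n}x^nQ+O(x^{n+1}),
\end{equation}
where $P_n=(-\Delta)^m+(\text{lower order})$ is the critical GJMS operator. (In
those papers the right hand sides are cancelled by a term in $x^n\log x$.)

For a smooth even function $u(y,x)$ vanishing at $x=0$, let $Y$ be the graph
$\{r=u\}$, and let $X$ be the region that is given by $r\geq u$ near $\Si$ and
meets $x=0$ in $M$. With respect to $g_+$, let $\nu$ be the unit normal of $Y$
pointing out of $X$, $\ga$ the induced metric, $K=\frac12\cL_\nu g_+|_{TY}$ the
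second fundamental form, and $H=\tr K$. We use $(y,x)$ as coordinates on $Y$.
Then $\ga=x^{-2}(dx^2+h+O(x))$ is even, while $\nu$, $K$ and $H$ are odd. The next
lemma is the hypersurface case of the expansion in \cite{GW}.

\begin{lemma}\label{minimal}
There is a polynomial $u=u_2x^2+u_4x^4+\dots+u_nx^n$ with natural coefficients for
which $H=O(x^n)$. Any other even solution agrees with it modulo $O(x^{n+2})$.
\end{lemma}

\begin{proof}
If bars refer to the metric $dx^2+g_x$, then $H=x\bar H-n\bar\nu(x)$. Hence
$H=O(x)$, and adding $\phi(y)x^s$ to $u$, where $s\geq2$, changes $H$ by
$$s(s-n-1)\,\phi\,x^{s-1}+O(x^s).$$
Since $H$ is odd, this determines $u_2,\dots,u_n$ in turn.
\end{proof}

From now on $Y$ is this hypersurface. Let $Z$ be $X$ or $Y$, and let $f$ be a
function on $Z$ with a pole of finite order at $x=0$. The integral of $f$ over
$\{\ep<x<\ep_0\}$ has an expansion in integer powers of $\ep$ together with a
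multiple of $\log(1/\ep)$. We denote the coefficient of the logarithm by
$\Res_Zf$. It does not depend on the defining function used for the cutoff:
another choice replaces $x=\ep$ by $x=\ep b$, with $b>0$ smooth up to $\ep=0$, and
this changes the integral by a Laurent series in $\ep$. The flux of a $1$-form
$\omega$ through $x=\ep$ likewise has no logarithm in its expansion. So
\begin{equation}\label{stokes}
\Res_X\dv\omega=\Res_Y\omega(\nu),\qquad \Res_Y\dv\omega=0
\end{equation}
for $1$-forms with finite order poles on $X$ and $Y$ respectively. For smooth $f$
we have
$$\Res_X(x^nf)=\int_Mf,\qquad \Res_Y(x^df)=\int_\Si f .$$
In particular, errors that are $O(x^{n+1})$ on $X$ or $O(x^n)$ on $Y$ have no
residue.

\begin{lemma}\label{change}
Let $\hat g=e^{2\Up}g$. There is a diffeomorphism $\psi$ near $M\times\{0\}$ which
is the identity on $x=0$, commutes with $\iota$, carries $\hat Y$ to $Y$, and
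satisfies $\psi^*x=e^{-\Up}x+O(x^3)$ and
$$\psi^*g_+=\hat g_++O_+(x^n),\qquad
\psi^*dv_{g_+}=(1+O(x^{n+1}))\,dv_{\hat g_+}.$$
It can be chosen to depend smoothly on parameters.
\end{lemma}

\begin{proof}
Let $\psi$ first put $g_+$ in the form $x^{-2}(dx^2+g'_x)$ with $g'_0=\hat g$;
see \cite[\S2]{G}. It is obtained by solving a noncharacteristic eikonal equation
invariant under $\iota$, so it commutes with $\iota$. The metric $\psi^*g_+$
satisfies \eqref{E} for $\hat g$. Hence $g'_x-\hat g_x$ is $x^n$ times a
trace-free tensor, modulo $O(x^{n+1})$, which gives the two displayed equations.
Now $\psi^{-1}Y$ is an even graph whose mean curvature for $\hat g_+$ is $O(x^n)$.
By Lemma~\ref{minimal} it can be moved to $\hat Y$ by an $x$-preserving
diffeomorphism that commutes with $\iota$ and equals the identity modulo
$O(x^{n+2})$. This changes the metric only by $O_+(x^{n+1})$.
\end{proof}

It follows that $\Res_X1$ is a conformal invariant. It also follows that, up to
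$\psi$ and modulo $O_+(x^n)$, a conformal change has no effect on $\ga$, $K$,
$\tilde f$ and $\nu\tilde f$, and replaces $U$ by $U+\tilde\Up$.

The individual Taylor coefficients of these objects do depend on the defining
function $x$. The following lemma replaces them by coefficients that do not. We
call a symmetric $2$-tensor on $Y$ \emph{TT} if its trace and divergence are
$O_+(x^n)$.

\begin{lemma}\label{split}
Let $v$ be a function or a symmetric $2$-tensor on $Y$ which is $O_+(1)$. There
are functions, respectively trace-free symmetric $2$-tensors, $[v]_0,\dots,[v]_d$
on $\Si$ with the following properties.
\begin{enumerate}
\item $[v]_s$ is given by natural linear differential operators applied to the
Taylor coefficients of $v$. It depends only on $\iota$, on $v$ and $\ga$ modulo
$O_+(x^n)$, and on $dx|_\Si$. If $dx|_\Si$ is multiplied by $e^\Up$, then $[v]_s$
is multiplied by $e^{-s\Up}$, respectively $e^{(2-s)\Up}$.
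\item $[v]_s=0$ if $v$ and $s$ have opposite parity. In the tensor case,
$[v]_s=0$ if $v$ is pure trace or $v=\cL_\xi\ga$ with $\xi=O_+(1)$. In the scalar
case, $[1]_0=1$ and $[1]_s=0$ for $s>0$.
\item If $v,w$ are functions, or if they are tensors and $v$ is TT, then
$$\Res_Y\la v,w\ra=\sum_{s=0}^d\int_\Si\la[v]_s,[w]_{d-s}\ra .$$
\item Let $\ga=x^{-2}(dx^2+|dy|^2)$. If $v=\sum x^sv_s$ with constants $v_s$, or
$v=\sum x^{s-2}v_s$ with constant trace-free tensors $v_s$ on $\Si$, then
$[v]_s=v_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat tensors first, working modulo $O_+(x^n)$. Let $F^s$ be the space of
tensors that are $O_+(x^s)$. On $F^s/F^{s+1}$ the connection of $\ga$ acts as the
hyperbolic connection acts on tensors independent of $y$. In the orthonormal frame
$e_0=x\pa_x$, $e_\al=x\pa_{y^\al}$ of hyperbolic space, all $e_i$ are parallel
along $e_0$, and
$$\nabla_{e_\al}e_0=-e_\al,\qquad \nabla_{e_\al}e_\be=\delta_{\al\be}e_0 .$$
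Put $\cK\xi=\tf\cL_\xi\ga$. For a $1$-form $\xi\in F^s$ and a trace-free symmetric
tensor $v\in F^s$, one obtains modulo $F^{s+1}$
\begin{equation}\label{indicial}
\begin{aligned}
(\cK\xi)_{00}&=\tfrac{2d}{d+1}(s+1)\xi_0,&\qquad
(\cK\xi)_{0\al}&=(s+1)\xi_\al,\\
(\dv v)_0&=(s-n)v_{00},&\qquad (\dv v)_\al&=(s-n)v_{0\al}.
\end{aligned}
\end{equation}
If moreover $v_{00}$ and $v_{0\al}$ vanish to leading order, then
\begin{equation}\label{lap}
(\Delta_\ga+2)v=s(s-d)v\mod F^{s+1}.
\end{equation}

By \eqref{indicial}, $\dv\cK$ is invertible on $F^s/F^{s+1}$ for $0\leq s\leq d$.
It is therefore invertible on $F^0/F^n$, by a finite recursion on Taylor
coefficients, and
$$\Pi=\big(1-\cK(\dv\cK)^{-1}\dv\big)\tf$$
is a projection onto the space $\cV$ of TT tensors. It preserves the filtration
and parity, and it annihilates pure trace tensors and Lie derivatives of $\ga$.
Again by \eqref{indicial}, an element of $\cV\cap F^s$ has leading term
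$x^{s-2}\kappa$, with $\kappa$ a trace-free tensor on $\Si$. Conversely, $\Pi$
does not alter a leading term of this form, so every $\kappa$ occurs.

Define $\cA=\Pi(\Delta_\ga+2)$ on $\cV$. It preserves the filtration and parity,
and by \eqref{lap} it multiplies leading terms of order $s$ by $s(s-d)$. Nonzero
even elements of $\cV$ have leading terms of even order, and odd elements have
leading terms of odd order. Two different integers give the same value of $s(s-d)$
only if their sum is $d$, and $d$ is odd. Thus on the even part of $\cV$, and also
on the odd part, $\cA$ is triangular with distinct scalar diagonal entries. Hence
$$\cV=\cV_0\oplus\dots\oplus\cV_d,$$
where $\cV_s$ consists of the elements of parity $(-1)^s$ on which $\cA=s(s-d)$.
Furthermore $\cV_s\subset F^s$, and on the elements of that parity the projection
onto $\cV_s$ is a polynomial in $\cA$. We let $x^{s-2}[v]_s$ be the leading term
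of the $\cV_s$-component of $\Pi v$. The decomposition makes no reference to $x$,
so (1) holds. Property (2) is clear, and (4) holds because in that case
$x^{s-2}v_s\in\cV_s$.

For (3), write $(v,w)=\Res_Y\la v,w\ra$. By \eqref{stokes} we may integrate by
parts freely. So $(v,w)=(v,\Pi w)$ for $v\in\cV$, and $\cA$ is symmetric on $\cV$.
It follows that $(\cV_s,\cV_{s'})=0$ unless $s'=s$ or $s'=d-s$. If $s'=s$, then
$\la v,w\ra\,dv_\ga$ is $x^{-n}dx\,dv_h$ times an even function and has no
residue. If $s'=d-s$, then
$$\la v,w\ra=x^d\la[v]_s,[w]_{d-s}\ra+O(x^{n}).$$
This proves (3). For functions the same argument applies with $\Pi=1$ and
$\cA=\Delta_\ga$, and the constant function lies in $\cV_0$.
\end{proof}

We can now define the invariants. For $0\leq j\leq m-1$, set
\begin{equation}\label{defs}
\begin{aligned}
\delta_{2j}f&=a_j^{-1}[\tilde f]_{2j},&\qquad
\delta_{2j+1}f&=-a_j^{-1}[\nu\tilde f]_{2j+1},\\
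\cB_{2j}\gd&=a_j^{-1}[\dot\ga]_{2j},&\qquad
\cN_{2j+1}&=-2a_j^{-1}[K]_{2j+1},\\
T&=-\frac{k_n}{n}[\nu U]_d,&\qquad
\cN_{2j}&=\frac{[\Ric\ga]_{2j}}{j(d-2j)a_j}\quad(j\geq1).
\end{aligned}
\end{equation}
Here $\dot\ga$ is the variation of the induced metrics of the hypersurfaces $Y^t$,
each written in its coordinates $(y,x)$. Any other smooth family of
parametrizations that is the identity on $\Si$ changes $\dot\ga$ by $\cL_\xi\ga$
with $\xi=O_+(1)$, and so gives the same $\cB_{2j}\gd$.

\begin{theorem}\label{properties}
The quantities \eqref{defs} are natural and have the leading terms and
transformation laws stated in Theorem~\ref{variation}. One has
$\delta_s=\pa_r^s+\cdots$ and $\hat\delta_s=e^{-s\Up}\delta_s$. The conformally
invariant bilinear form
\begin{equation}\label{form}
\int_Mf_1P_nf_2+(-1)^m\sum_{j=0}^{m-1}\int_\Si(\delta_{2j}f_1)(\delta_{d-2j}f_2)
\end{equation}
is symmetric on $C^\infty(M)$.
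\end{theorem}

\begin{proof}
Naturality follows from Lemmas~\ref{minimal} and \ref{split}(1). The
transformation laws of $\delta_s$, $\cN_s$ and $\cB_s$ follow from
Lemmas~\ref{change} and \ref{split}(1); for $\cB_s$ we apply Lemma~\ref{change}
for each $t$. Since a conformal change replaces $U$ by $U+\tilde\Up$, we get from
\eqref{const}
$$e^{d\Up}\hat T=T-\frac{k_n}{n}[\nu\tilde\Up]_d=T+(-1)^m\delta_d\Up .$$

To find the leading terms we use \eqref{model}. To first order in $t$ we have
$g_x=g^0+tF(r,x)\kappa$, and the linearized Einstein equation is
$$x\pa_x^2F-(n-1)\pa_xF+x\pa_r^2F=0 .$$
This is also the equation $\Delta_+F=0$ on hyperbolic space. Since
$2j(n-2j)a_j=a_{j-1}$, we find
$$F=\tilde f=\sum_{j=0}^{m-1}a_jx^{2j}f^{(2j)}(r)\mod O(x^n).$$
As $\kappa$ is trace-free, $\{r=0\}$ stays minimal to first order in $t$. On this
hypersurface,
$$\dot\ga=x^{-2}F\kappa,\qquad \dot K=-\tfrac12x^{-1}(\pa_rF)\kappa,\qquad
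\nu\tilde f=-x\pa_rF .$$
The same linearization, with $d$ in place of $n$, shows that a term
$x^{s-2}\kappa$ in $\dot\ga$ changes $\Ric\ga+d\cdot\ga$ by
$\frac12s(d-s)x^{s-2}\kappa$. Both $K$ and $\Ric\ga+d\cdot\ga$ vanish at $t=0$, so
the $t$-dependence of the maps $[\,\cdot\,]_s$ does not enter.
Lemma~\ref{split}(4) now gives
\begin{equation}\label{lead}
\delta_sf=f^{(s)}(0),\qquad \dot\cN_s=f^{(s)}(0)\kappa,\qquad
\cB_s\gd=f^{(s)}(0)\kappa,
\end{equation}
and (N2) gives the leading terms.

Finally, \eqref{stokes} and \eqref{PQ} give
$$-\frac{k_n}{n}\Res_X\la d\tilde f_1,d\tilde f_2\ra
=\int_Mf_1P_nf_2-\frac{k_n}{n}\Res_Y(\tilde f_1\,\nu\tilde f_2).$$
The left side is symmetric. The right side equals \eqref{form}, by
Lemma~\ref{split}(2),(3) and \eqref{const}.
\end{proof}

\section{Proof of Theorem~\ref{variation}}\label{pf1}

Part (1) is contained in Theorem~\ref{properties}. Let $L=\Res_X1$ be the
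coefficient of the logarithm in the volume expansion of $X$. Following
\cite{FG2}, we integrate the second equation of \eqref{PQ} over $X$. By
\eqref{stokes},
\begin{equation}\label{QL}
k_nL=\int_MQ-\frac{k_n}{n}\Res_Y(\nu U).
\end{equation}
Lemma~\ref{split}(3), applied to $1$ and $\nu U$, shows that the last term,
with its sign, is $\int_\Si T$. Thus $\cQ=k_nL$, which is conformally invariant by
Lemma~\ref{change}. This proves (2).

For (3) we need the variation of $L$.

\begin{lemma}\label{schlafli}
For any family $g^t$,
$$2n\dot L=c_n^{-1}\int_M\la\cO,\gd\ra+\Res_Y\la K,\dot\ga\ra .$$
\end{lemma}

\begin{proof}
The faces of $X^t$ are transverse to the level sets of $x$. A partition of unity
gives vector fields $V^t$ on $X^t$, depending smoothly on $t$, which are tangent
to the faces and satisfy $V^tx=1$. Their flows give diffeomorphisms
$\Phi^t:X\to X^t$ near $x=0$ that preserve $x$ and are the identity on $M$.

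Let $k$ be the $t$-derivative of $(\Phi^t)^*g_+^t$. Then $k=O_+(1)$, the
restriction of $x^2k$ to $TM$ is $\gd$, and $k|_{TY}=\dot\ga$. Also
$\dot L=\frac12\Res_X\tr k$. Put $\omega=\dv k-d\tr k$, where $d$ here denotes the
differential. The scalar curvature $R$ of the pulled back metrics varies by
$$\dot R=\dv\omega-\la\Ric g_+,k\ra=\dv\omega+n\tr k-\la E,k\ra .$$
By \eqref{E} and the vanishing of the trace of $\cO$, we have
$R=-n(n+1)+O(x^{n+1})$ for all $t$. So $\Res_X\dot R=0$. Moreover
$$\la E,k\ra=c_n^{-1}x^n\la\cO,\gd\ra+O(x^{n+1}).$$
Taking residues and using \eqref{stokes}, we obtain
\begin{equation}\label{bulk}
2n\dot L=c_n^{-1}\int_M\la\cO,\gd\ra-\Res_Y\omega(\nu).
\end{equation}

Let $k_\nu$ be the $1$-form $k(\nu,\cdot)|_{TY}$, and let $\tr_Yk$ be the trace of
$k$ over the hypersurfaces equidistant from $Y$. In Gaussian coordinates about
$Y$ one computes
\begin{align*}
2\dot H&=\nu(\tr_Yk)-2\dv_Yk_\nu-Hk(\nu,\nu),\\
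\omega(\nu)&=-\nu(\tr_Yk)+\dv_Yk_\nu+Hk(\nu,\nu)-\la K,\dot\ga\ra .
\end{align*}
Adding these,
\begin{equation}\label{face}
-\omega(\nu)=2\dot H+\la K,\dot\ga\ra+\dv_Yk_\nu .
\end{equation}
The first term on the right is $O(x^n)$ by Lemma~\ref{minimal}, and the last is a
divergence. Neither has a residue on $Y$, and the lemma follows from
\eqref{bulk}.
\end{proof}

The tensor $K$ is TT. Indeed, its trace is $H=O(x^n)$, and the contracted Codazzi
equation gives
$$\dv_YK=dH+E(\nu,\cdot)|_{TY}=O_+(x^n).$$
It is also odd. Therefore Lemma~\ref{split}(2),(3), together with \eqref{defs} and
\eqref{const}, gives
$$\Res_Y\la K,\dot\ga\ra=\sum_{j=0}^{m-1}\int_\Si\la[K]_{d-2j},[\dot\ga]_{2j}\ra
=-\frac{a_{m-1}}{2}\sum_{j=0}^{m-1}\int_\Si\la\cN_{d-2j},\cB_{2j}\gd\ra .$$
Substitute this in Lemma~\ref{schlafli} and multiply by $k_n/2n$. Since
$k_n/(2nc_n)=(-1)^m(n-2)/2$ and $k_na_{m-1}/n=(-1)^m$, the result is \eqref{main}.
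This completes the proof of Theorem~\ref{variation}.

Smoothness of the boundary was needed only for the splitting. Suppose that $M$ is
a compact manifold with corners, with embedded faces $\Si_a$. Extend each face
slightly in $\tilde M$ and apply Lemma~\ref{minimal} to it. Let $X$ be the region
on the inner side of all the resulting hypersurfaces, $Y_a$ its faces, and
$\theta_{ab}$ its interior dihedral angle along $Y_{ab}=Y_a\cap Y_b$. A
four-dimensional theory of corners, by a different method, is given in \cite{Mc}.

\begin{proposition}\label{corners}
The functional $\cQ=\int_MQ-\frac{k_n}{n}\sum_a\Res_{Y_a}(\nu U)$ is conformally
invariant. With $X^t$ identified with $X$ as in the proof of
Lemma~\ref{schlafli},
\begin{align*}
\dot\cQ={}&(-1)^m\frac{n-2}{2}\int_M\la\cO,\gd\ra\\
&+\frac{k_n}{2n}\Big(\sum_a\Res_{Y_a}\la K,\dot\ga\ra
-2\sum_{a<b}\Res_{Y_{ab}}\dot\theta_{ab}\Big).
\end{align*}
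\end{proposition}

\begin{proof}
As in \eqref{QL}, $\cQ=k_n\Res_X1$. After the first step in the proof of
Lemma~\ref{change}, the regions belonging to two conformal metrics differ by strips
of width $O(x^{n+2})$, which have no residue. So $\cQ$ is invariant.

Equations \eqref{bulk} and \eqref{face} remain valid, with a sum over the faces.
The divergence in \eqref{face} now contributes the residue on $Y_{ab}$ of
$k(\nu_a,\eta_a)+k(\nu_b,\eta_b)$, where $\eta_a$ is the outward unit conormal of
$Y_{ab}$ in $Y_a$. Write $\theta=\theta_{ab}$. Differentiating
$\cos\theta=-\la\nu_a,\nu_b\ra$ gives
$$\dot\theta\sin\theta=-k(\nu_a,\nu_b)
-\tfrac12\cos\theta\,\big(k(\nu_a,\nu_a)+k(\nu_b,\nu_b)\big).$$
Since $\nu_b=-\nu_a\cos\theta+\eta_a\sin\theta$, and likewise with $a$ and $b$
exchanged, this says that $k(\nu_a,\eta_a)+k(\nu_b,\eta_b)=-2\dot\theta$.
\end{proof}

\section{Proof of Theorem~\ref{critical}}\label{pf2}

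Suppose that $g$ is critical among metrics inducing the same conformal class on
$\Si$. Variations supported in the interior give $\cO=0$. Next take
$\gd=r^{2j}\kappa$ near $\Si$, with $\kappa$ an arbitrary trace-free tensor on
$\Si$. Then $\cB_{2i}\gd=0$ for $i<j$, and $\cB_{2j}\gd=(2j)!\,\kappa$. Using
\eqref{main} successively for $j=m-1,m-2,\dots,1$, we find that
$\cN_1,\cN_3,\dots,\cN_{n-3}$ vanish. If $g$ is critical among all metrics, we may
take $j=0$ as well and conclude that $\cN_{n-1}=0$. The converse statements are
immediate from \eqref{main}, since $\cB_0\gd=\tf\hd$. This proves (2) and the
first assertion of (1).

A metric extends smoothly by reflection exactly when the Taylor series of $h_r$ is
even. In that case the $\cN_s$ with $s$ odd vanish by (N1), and they then vanish
for every conformal metric.

Conversely, suppose that $\cO$ and these $\cN_s$ vanish. By (N3), multiplying $g$
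by $e^{2\phi r^s}$, with $s\geq1$ and $\phi\in C^\infty(\Si)$, changes $h_r$ by
$2\phi r^sh+O(r^{s+1})$. By induction and Borel's lemma we can therefore rescale
$g$ so that $\tr\pa_r^sh_r=0$ on $\Si$ for all $s\geq1$. For $s\geq n$ define
$$\cN_s=-2(n-2)\,\tf\big(\pa_r^{s-n}\cO_{\al\be}\big)\big|_{\Si}.$$
This is a natural tensor of order $s$, and by \eqref{Olin} and (N2) its leading
term is $\tf\pa_r^sh_r$. So $\cN_s=0$ for every odd $s\geq1$. Let $s$ be odd, and
assume that all odd $r$-derivatives of $h_r$ of order less than $s$ vanish on
$\Si$. By (N1), every term of $\cN_s$ other than the leading one vanishes. Thus
\begin{equation}\label{first}
\cN_s=\tf\pa_r^sh_r ,
\end{equation}
and so $\pa_r^sh_r=0$. By induction the Taylor series of $h_r$ is even. This
proves (1).

For (3), recall from \cite{G} that the Einstein condition forces $h_r$ to be even
modulo $O(r^d)$, with $\tr h^{(d)}=0$. The renormalized volume $V$ is the constant
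term in the Laurent expansion of $\Vol_{g_E}(M_\ep)$, where $M_\ep$ is the
complement of $\{r<\ep\}$. By (N1) and \eqref{first}, $\cN_s=0$ for odd $s<d$, and
$\cN_d=d!\,h^{(d)}$. Also $\cO=0$, because $g$ is conformally Einstein in the
interior. So \eqref{main} reduces to the stated formula for $\dot\cQ$.

It remains to evaluate $\cQ$. The Poincar\'e metric of $g_E$ has
$g_x=(1+x^2/4)^2g_E$, so the corresponding $U$ depends on $x$ alone. Multiply the
second equation of \eqref{PQ} by $x^{-n-1}(1+x^2/4)^n$ and take the coefficient of
$x^{-1}$. The term $\Delta_+U$ becomes an $x$-derivative and drops out, leaving
$$Q(g_E)=k_n\binom{n}{m}4^{-m}=(-1)^m(n-1)!\,.$$
By conformal invariance on $M_\ep$,
\begin{equation}\label{cut}
\cQ(M_\ep,g)=(-1)^m(n-1)!\,\Vol_{g_E}(M_\ep)+\int_{r=\ep}T(g_E).
\end{equation}
The left side tends to $\cQ(M,g)$ as $\ep\to0$. So it suffices to show that the
last integral has no constant term, which we do by a parity argument as in
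\cite{Alb}.

The signed $g_E$-distance from $\{r=\ep\}$ is $\log(r/\ep)$, and the metric
induced on its level sets is $r^{-2}h_r$. Since $T$ is a natural scalar, $T(g_E)$
is a universal polynomial in $h_r^{-1}$ and the derivatives of $h_r$ by $r\pa_r$
and $r\pa_y$, evaluated at $r=\ep$. By (N1), each monomial contains an even number
of the derivatives $r\pa_y$. The area element is
$\ep^{-d}(\det h_\ep/\det h)^{1/2}dv_h$. The integrand is thus
$\ep^{-d}G(\ep)\,dv_h$ with $G$ smooth. As $d$ is odd and $h_r$ is even modulo
$O(r^d)$, the coefficient of $\ep^d$ in $G$ is linear in $h^{(d)}$ and involves no
$y$-derivatives and no other Taylor coefficient except $h$. Being a scalar, it is
a constant multiple of $\tr h^{(d)}$, which is zero. Taking constant terms in
\eqref{cut} completes the proof.

\section{Proof of Theorem~\ref{dirichlet}}\label{pf3}

Consider expressions $\be(\gd)=\int_\Si b$, where $b$ is a natural scalar of order
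$d$ that is linear in $\hd_r$. We call $\be$ \emph{invariant} if it is unchanged
when $g^t$ is replaced by $e^{2\Up^t}g^t$. We say that it has \emph{normal order}
at most $\sigma$ if it can be written without $r$-derivatives of $\hd_r$ of order
greater than $\sigma$. By \eqref{Ds} and Theorem~\ref{variation}(1), such a change
of $g^t$ multiplies $\cD_s\gd$ by $e^{(2-s)\Up^0}$, and
$\cD_s\gd=\tf\pa_r^s\hd_r+\cdots$.

\begin{lemma}\label{expand}
If $\be$ is invariant and has normal order at most $\sigma\leq d$, then
$$\be(\gd)=\sum_{s=0}^\sigma\int_\Si\la\Theta_{d-s},\cD_s\gd\ra,$$
where each $\Theta_i$ is a natural trace-free symmetric $2$-tensor of order $i$
which is conformally invariant of weight $2-i$.
\end{lemma}

\begin{proof}
Integrate by parts along $\Si$ to write the terms containing $\pa_r^\sigma\hd_r$
as $\int_\Si\la\Theta,\pa_r^\sigma\hd_r\ra$, with $\Theta$ natural of order
$d-\sigma$. By (N3),
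$$\be(\gd)=\sigma!\int_\Si\la\Theta,k|_{T\Si}\ra\qquad\text{if }
\gd=r^\sigma k+O(r^{\sigma+1}).$$
Invariance implies that $\be$ vanishes when $\gd$ is a multiple of $g$, so
$\Theta$ is trace-free. A conformal change independent of $t$ multiplies $\gd$ by
$e^{2\Up}$ and $dr|_\Si$ by $e^{\Up}$, hence $k|_{T\Si}$ by $e^{(2-\sigma)\Up}$.
As $k$ is arbitrary, $\Theta$ is conformally invariant of weight $2-d+\sigma$.
Therefore $\be-\int_\Si\la\Theta,\cD_\sigma\gd\ra$ is invariant. It has normal
order at most $\sigma-1$, and is zero if $\sigma=0$. The lemma follows by
induction.
\end{proof}

Apply the lemma to the boundary sum in \eqref{main},
$$\be(\gd)=\sum_{j=0}^{m-1}\int_\Si\la\cN_{d-2j},\cB_{2j}\gd\ra,$$
which is invariant and has normal order at most $d-1$. With the resulting tensors
$\Theta_i$, define
$$J=\sum_{s=m}^{d-1}\la\Theta_{d-s},\cN_s\ra,\qquad I=\frac{(-1)^m}{4}J .$$
These are pointwise conformal invariants of weight $-d$. The variation of
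$\int_\Si\la\Theta_{d-s},\cN_s\ra$ equals $\int_\Si\la\Theta_{d-s},\cD_s\gd\ra$
plus terms in which $\gd$ enters only through $\hd$ and $\dot\Theta_{d-s}$. For
$s\geq m$, these terms have normal order at most $d-s\leq m-1$. Consequently
$$\be'(\gd)=\be(\gd)-\frac{d}{dt}\Big|_{t=0}\int_\Si J$$
is invariant and has normal order at most $m-1$. A second application of the lemma
gives conformally invariant tensors $\cM_{d-s}$ with
$$\be'(\gd)=\sum_{s=0}^{m-1}(-1)^s\int_\Si\la\cM_{d-s},\cD_s\gd\ra .$$
Now \eqref{dir} follows from \eqref{main}.

To find the leading terms of the $\cM_s$, take $M$ to be the product of a flat
torus of volume one with $[0,1]$. Let
$$g=dr^2+|dy|^2+\ep f(r)\kappa,\qquad \gd=\phi(r)\kappa,$$
where $|\kappa|=1$ and $f,\phi$ vanish near $r=1$. By \eqref{lead}, the
coefficient of $\ep$ in $\be$ is $\sum_{s\text{ even}}f^{(d-s)}(0)\phi^{(s)}(0)$.
So in the sense of (N2), $\Theta_{d-s}$ has leading coefficient $1$ for even $s$
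and $0$ for odd $s$. The coefficient of $\ep$ in $\be'$ is therefore
$$\sum_{\substack{s<m\\ s\text{ even}}}f^{(d-s)}\phi^{(s)}
-\sum_{\substack{s\geq m\\ s\text{ even}}}f^{(s)}\phi^{(d-s)}
=\sum_{s=0}^{m-1}(-1)^sf^{(d-s)}\phi^{(s)},$$
evaluated at $r=0$. Hence each $\cM_{d-s}$ has leading coefficient $1$. If a
variation fixes the $(m-1)$-jet of $g$ along $\Si$, then $\hd_r=O(r^m)$ by (N3),
and the boundary terms in \eqref{dir} vanish.

Finally, suppose that some functional $\int_MQ+\int_\Si T'$ obeys \eqref{closed}
for all variations fixing the $(m-2)$-jet. On the same manifold consider the
metrics
$$dr^2+|dy|^2+\big(t_1f_1(r)+t_2f_2(r)\big)\kappa,$$
where $f_1=r^{m-1}$ and $f_2=r^m$ near $r=0$, and both functions vanish near
$r=1$. These metrics all have the same $(m-2)$-jet along the boundary, and $\cO=0$
at $t_1=t_2=0$. Equality of the mixed second derivatives of the functional and
\eqref{Olin} would give
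$$\int_0^1\big(f_1^{(n)}f_2-f_1f_2^{(n)}\big)\,dr=0 .$$
But integration by parts shows that this integral equals
$$-\sum_{i=0}^{n-1}(-1)^if_1^{(n-1-i)}(0)f_2^{(i)}(0)=(-1)^{m+1}(m-1)!\,m!\neq0 .$$
This contradiction completes the proof of Theorem~\ref{dirichlet}.

\end{document}
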